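\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\d}{\partial}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\Real}{Re}

\title[Contact structures on links of singularities]{Tight and fillable contact
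structures on links of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a rational homology sphere which is the link of a normal surface
singularity. We prove that the canonical contact structure minimizes Gompf's
$\theta$-invariant among all tight contact structures on $Y$. Up to isotopy and
conjugation, it is the only minimizer with nonzero Heegaard Floer invariant, and
hence the only fillable one. We also classify the contact structures whose
invariant has nonzero image in $0$-dimensional lattice cohomology. They are the
boundaries of Stein structures on the minimal resolution, and there are
$\prod_C (K\cdot C+1)$ of them, where $C$ runs over its exceptional curves. For
rational and weakly elliptic singularities, this is the complete list of fillable
contact structures on the link. The proofs use convex tori, whose dividing sets
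turn out to compute the Zariski decomposition of the canonical class.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $(\Sigma,0)\subset(\CC^N,0)$ be a normal surface singularity. A small sphere
around the origin cuts $\Sigma$ along a closed oriented $3$-manifold $Y$, the
\emph{link}. The complex lines tangent to $Y$ form its \emph{canonical contact
structure} $\xi_0$. Up to contactomorphism, $\xi_0$ is determined by the oriented
manifold $Y$ \cite{CNP}. The link usually carries many other tight contact
structures, and Bodn\'ar and Plamenevskaya \cite[Question 1.1]{BP} raised the
following problem.

\begin{question}\label{q}
Which properties single out $\xi_0$ among the contact structures on $Y$?
\end{question}

Several properties of $\xi_0$ are known. It is Stein fillable \cite{BdO} and
universally tight \cite{LO}. If $Y$ is a rational homology sphere and the
singularity is not rational, the Heegaard Floer invariant $c^+(\xi_0)$ lies
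outside the image of the $U$-action \cite{BP}. These are necessary conditions. In
this paper we give a characterization of $\xi_0$.

As in \cite{BP}, we assume throughout that $Y$ is a rational homology sphere.
Contact structures are positive and cooriented, and the \emph{conjugate} $\bar\xi$
is $\xi$ with the opposite coorientation. We write
$\hat c(\xi)\in\widehat{HF}(-Y)$ and $c^+(\xi)\in HF^+(-Y)$ for the contact
invariants of \cite{OScont}, with coefficients in $\ZZ/2$.

\begin{theorem}\label{main}
Let $Y$ be a rational homology sphere link of a normal surface singularity. Every
tight contact structure $\xi$ on $Y$ satisfies
\[
\theta(\xi)\ \geq\ \theta(\xi_0).
\]
If equality holds and $\hat c(\xi)\neq0$, then $\xi$ is isotopic to $\xi_0$ or to
$\bar\xi_0$.
\end{theorem}

Here $\theta$ is Gompf's homotopy invariant of plane fields \cite{Go}. It equals
$c_1^2-2\chi-3\sigma$ for any almost complex $4$-manifold that induces the plane
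field on its boundary. If $X=X(\Gamma)$ is a good resolution with dual graph
$\Gamma$ and canonical class $K$, then $\theta(\xi_0)=K^2+|\Gamma|-2$. On a rational
homology sphere, weak fillability implies strong fillability \cite{OO}, which
implies $c^+(\xi)\neq0$ \cite{Gh} and hence $\hat c(\xi)\neq 0$. So a single
rational number, computed from any symplectic filling, decides whether a fillable
contact structure on $Y$ is the canonical one up to conjugation. Some hypothesis is
needed for uniqueness, because adding Giroux torsion does not change $\theta$.

The proof goes through a classification theorem. Fix a good resolution $X$ with at
least two exceptional curves $E_v$. Let $X_{min}$ be the minimal resolution, with
canonical class $K_{min}$ and exceptional curves $C_1,\dots,C_q$, which may be
singular. Let $A_v$ be the log discrepancy of $E_v$ over $X_{min}$; thus $A_v=1$
unless $E_v$ is contracted in $X_{min}$.

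The boundary of a normal disk to $E_v$ is a knot $F_v\subset Y$, the \emph{fiber}
over $v$, and nearby fibers give it a framing. The \emph{twisting} of a Legendrian
representative of $F_v$ is its contact framing minus this framing. We say that
$\xi$ has \emph{negative twisting} if every Legendrian representative of every
$F_v$ has negative twisting. Finally, recall the map of Ozsv\'ath and Szab\'o
\cite{OSplumb} from Heegaard Floer homology to $0$-dimensional lattice cohomology,
\[
T^+:HF^+(-Y)\to\HH_0^+(\Gamma),\qquad T^+(x)(\s)=F^+_{X,\s}(x)\in HF^+(S^3),
\]
where $\s$ runs over the $Spin^c$ structures on $X$. This map is the main tool of
\cite{BP}.

\begin{theorem}\label{class}
For a contact structure $\xi$ on $Y$, the following are equivalent:
\begin{enumerate}
\item up to isotopy, $\xi$ is induced by a Stein structure on $X_{min}$;
\item $T^+(c^+(\xi))\neq0$;
\item $\xi$ is tight and has negative twisting.
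\end{enumerate}
There are exactly $\prod_{i=1}^q(K_{min}\cdot C_i+1)$ isotopy classes of such
contact structures, and they are distinguished by $c^+$. In each of them, the
maximal twisting of $F_v$ equals $-A_v$.
\end{theorem}

In particular, $c^+$ detects the canonical contact structure: if
$c^+(\xi)=c^+(\xi_0)$, then $\xi$ is isotopic to $\xi_0$.

A graph is \emph{almost rational} if it becomes rational when the weight of one
vertex is lowered. This class contains the graphs of rational, weakly elliptic and
weighted homogeneous singularities, and for these graphs $T^+$ is an isomorphism
\cite[\S8]{Ne1}. Condition (2) then says simply that $c^+(\xi)\ne0$.

\begin{cor}\label{AR}
Suppose that $\Gamma$ is almost rational. Then every contact structure on $Y$ with
$c^+\neq0$, and in particular every weakly fillable one, is Stein filled by
$X_{min}$. Up to isotopy, $Y$ carries exactly $\prod_i(K_{min}\cdot C_i+1)$
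fillable contact structures. For a rational singularity this number is
$\prod_i(-C_i^2-1)$.
\end{cor}

Rational graphs can have any number of nodes, so the corollary classifies the
fillable contact structures on a family of graph manifolds with arbitrarily many
JSJ pieces. Since a rational homology ball filling forces $\theta=-2$,
Theorem~\ref{main} also gives the following.

\begin{cor}\label{QHB}
If $K^2+|\Gamma|>0$, no contact structure on $Y$ has a symplectic rational homology
ball filling. If $K^2+|\Gamma|=0$, only $\xi_0$ and $\bar\xi_0$ can have one.
\end{cor}

Earlier classification results for these links concern mainly Seifert manifolds.
Lens spaces were treated by Giroux and Honda \cite{Gi1,Ho1}, and Seifert manifolds
with negative twisting were studied by Wu, Ghiggini and Massot
\cite{Wu,Gh2,Ma}, among others. Cavallo and Matkovi\v c \cite{CM} recently
classified the fillable structures for all negative-definite star-shaped graphs
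and showed that they come from the minimal resolution. Theorem~\ref{class} and
Corollary~\ref{AR} extend their result to graphs with several nodes.

The inequality of Theorem~\ref{main} was known for lens spaces and for some graphs
with three legs, where Etnyre, Ozbagci and Tosun \cite{EOT} deduced it from a
classification of all tight structures. For trees with weights at most $-2$, Bhupal
and Ozbagci \cite{BO} proved the inequality and the uniqueness statement among the
finitely many structures given by Legendrian surgery on the tree itself. We use
their positivity argument at the last step. Our proof of the inequality does not
require a classification of all tight structures, which is not known for these
manifolds.

We cut $Y$ along convex tori, one for each edge of $\Gamma$. In the negative
twisting case we simplify them with vertical annuli, following Giroux and Honda
\cite{Gi2,Ho2}. The new point is that when no simplification is possible, the
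dividing sets define a cycle $N\geq0$ such that $K-N$ is nef and orthogonal to $N$.
These are the conditions for a Zariski decomposition, so $N$ is uniquely
determined. For the inequality, we write $\theta(\xi)-\theta(\xi_0)$ as a linking
number. A fiber with zero twisting lets us split this number into contributions
from smaller graphs and one extra term. That term is nonnegative by the Bennequin
inequality.

Sections~\ref{s:plumbings} and~\ref{s:convex} collect what we need about
resolutions and convex tori. Section~\ref{s:negative} treats the negative twisting
case and proves Theorem~\ref{class}. Section~\ref{s:zero} allows fibers with zero
twisting and proves Theorem~\ref{main}.

\section{Resolutions and plumbing graphs}\label{s:plumbings}

In this section $\Gamma$ is any negative-definite plumbing tree of spheres $E_v$,
with weights $e_v=E_v^2$. By Grauert's theorem, $X=X(\Gamma)$ is a good resolution
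of a normal point, possibly a smooth one. This generality lets us pass to subtrees.
We write $Y=Y(\Gamma)=\d X$. See \cite{Ne2} for background.

\subsection{The canonical class}
The canonical class satisfies $K\cdot E_v=-e_v-2$. Contracting $(-1)$-curves gives
$\pi:X\to X_{min}$, and $K_{min}\cdot C_i\geq0$ for all $i$. Put
$K_\pi=K-\pi^*K_{min}$. By definition, $K_\pi=\sum_v(A_v-1)E_v$.

\begin{lemma}\label{zariski}
Let $N=\sum N_vE_v$ with integers $N_v\geq0$. Then $N\cdot(K-N)\geq0$. If equality
holds, then $(K-N)\cdot E_v\geq-1$ for all $v$. If equality holds and
$(K-N)\cdot E_v\geq0$ for all $v$, then $N=K_\pi$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_b$ be the total transforms in $X$ of the exceptional curves of the
blowups that make up $\pi$. They are effective, pairwise orthogonal, and orthogonal
to all pullbacks from $X_{min}$. Moreover $D_j^2=-1$ and $\sum D_j=K_\pi$. Write
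$N=\pi^*N'+\sum c_jD_j$, where $N'=\pi_*N\geq0$ and $c_j\in\ZZ$. Then
\[
N\cdot(K-N)=N'\cdot K_{min}-N'\cdot N'+\sum_j c_j(c_j-1),
\]
and every term on the right is nonnegative. If all of them vanish, then $N'=0$ and
$K-N=\pi^*K_{min}+\sum_{j\in J}D_j$ for some set $J$. We have $D_j\cdot E_v\geq0$
unless $E_v$ is the strict transform of the $j$-th exceptional curve, in which case
$D_j\cdot E_v=-1$. This gives the second claim. For $j\in J$ we have
$(K-N)\cdot D_j=-1$. As $D_j$ is effective, the last hypothesis forces
$J=\emptyset$.
\end{proof}

\subsection{Stein structures on the minimal resolution}
Put $\kappa_i=K_{min}\cdot C_i$.

\begin{lemma}\label{stein}
Let $\rho=(\rho_1,\dots,\rho_q)$ be integers with $|\rho_i|\leq\kappa_i$ and
$\rho_i\equiv\kappa_i\pmod2$. Then $X_{min}$ has a Stein structure with
$\langle c_1,C_i\rangle=\rho_i$ for all $i$. The induced contact structures
$\xi_\rho$ are pairwise non-isotopic and have different invariants $c^+$.
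\end{lemma}

\begin{proof}
Each $C_i$ is a topological sphere, and $\bigcup C_i$ is simply connected. Mark the
singular points of $\bigcup C_i$ and one more point on each $C_i$. On each $C_i$,
choose an arc through its marked points. These arcs form a tree, whose neighborhood
is a $4$-ball. The curves meet the boundary of the ball in a link
$\mathcal L=\bigcup\mathcal L_i$, an iterated connected sum of the algebraic links
of the marked points. The manifold $X_{min}$ is obtained by attaching $2$-handles
along the knots $\mathcal L_i$ with framings $C_i^2$.

An algebraic link is a closed positive braid. In its standard Legendrian closure,
each component has rotation number $0$ and $\tb=2g-1$, where the genus $g$ is the
delta invariant of the branch. Taking Legendrian connected sums, we realize
$\mathcal L$ so that $\mathcal L_i$ has rotation number $0$ and
$\tb=2p_a(C_i)-1$. By adjunction, $\kappa_i=2p_a(C_i)-2-C_i^2$. So after $\kappa_i$
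stabilizations we have $\tb(\mathcal L_i)=C_i^2+1$, and we can choose their signs
to get rotation number $\rho_i$. This gives the Stein structure \cite{Go}. The last
statement follows from \cite{LM,Pl}.
\end{proof}

\subsection{The pieces of the link}\label{ss:pieces}
For the induction in Section~\ref{s:zero}, we allow arrows on the vertices of
$\Gamma$. Let $M=M(\Gamma)$ be obtained from $Y$ by removing an open fibered
neighborhood of one fiber for each arrow. Without arrows, $M=Y$. The manifold $M$
is a union of pieces $M_v=P_v\times S^1$, glued along one torus for each edge. Here
$P_v$ is a sphere with $\delta_v$ holes, and $\delta_v$ counts the edges and arrows
at $v$.

Let $f_v$ denote the direction, or the homology class, of the fibers of $M_v$. We
treat an arrow at $v$ as a neighbor $w$ of $v$, and let $f_w$ be the positive
meridian of the removed fiber. On the boundary torus of $M_v$ that faces $w$, the
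classes $f_v,f_w$ form a positive basis. In $H_1(M_v)$,
\begin{equation}\label{eq:relation}
e_vf_v+\sum_{w\sim v}f_w=0.
\end{equation}

All linking numbers are taken in $Y$. The matrix $(\lk(F_u,F_v))$ is minus the
inverse of the intersection matrix, where $\lk(F_v,F_v)$ refers to two distinct
fibers. All of its entries are positive.

Thicken the torus of each edge $vw$ to a collar. Let $R$ be the vector field on $M$
that equals $f_v$ on $M_v$ outside the collars, and passes linearly from $f_v$ to
$f_w$ across each collar. It has two properties that we will use.

First, suppose that $M=Y$ and that the plumbing is thin. Multiplication by $i$ in
$X$ turns $R$ into an inward vector field, so $R$ is positively transverse to the
complex tangencies. Hence a plane field complementary to $R$ has $\theta$-invariant
$K^2+|\Gamma|-2$, which is $\theta(\xi_0)$.

Second, let $T$ be a fiber of some $M_u$, and let $r$ be a positive multiple of
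$|H_1(Y)|$, or simply $r=1$ if $T$ is null-homologous. The homomorphism
$r\lk(\,\cdot\,,T)$ is positive on every $f_v$ and vanishes on the meridians of the
arrows. It is induced by a fibration of $M\setminus T$ over the circle whose pages
are positively transverse to $R$; see \cite{EN}.

\section{Convex tori}\label{s:convex}

We use the convex surface theory of Giroux and Honda, including the flexibility
theorem and Legendrian realization; see \cite[\S3]{Ho1}. All contact structures in
this section are tight.

The dividing set of a convex torus $T$ consists of $2k$ parallel essential curves.
Let $\gamma(T)\in H_1(T)$ be $k$ times the class of one of them, defined up to
sign. If $f$ is a primitive class with $\gamma(T)\cdot f\neq0$, we can arrange that
$T$ is ruled by Legendrian curves of class $f$. Their twisting relative to $T$ is
$-|\gamma(T)\cdot f|$. If $\gamma(T)\cdot f=0$, we can arrange that $T$ contains a
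Legendrian curve of class $f$ with twisting $0$. Conversely, a torus containing
such a curve can be made convex with $\gamma(T)\cdot f=0$.

\subsection{Two models}
On $T^2\times\RR$, with $s,t\in\RR/\ZZ$, consider the form
\begin{equation}\label{eq:collar}
\cos(2\pi kt)\,\bigl(ds-c(r)\,dt\bigr)+\sin(2\pi kt)\,dr .
\end{equation}
It is contact when $c'>-2\pi k$, and it is invariant under translations in $s$. Each
torus $r=\text{const}$ is convex, has dividing curves in the $s$-direction, and is
ruled in the direction $c\,\d_s+\d_t$. For constant $c$, this is the invariant
neighborhood of a convex torus. By Gray's theorem, changing $c$ on a compact
interval does not change the isotopy class. So every convex torus has a collar of
the form \eqref{eq:collar} in which the ruling follows any prescribed path of
directions transverse to the dividing curves. We call this a \emph{standard
collar}.

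Next, let $B\subset\CC$ be a compact planar surface, $g:B\to\CC\setminus0$ a smooth
function, and $n\geq1$. On $B\times\RR/\ZZ$, the form
\begin{equation}\label{eq:tangent}
\Real\bigl(e^{2\pi int}g\,dz\bigr)
\end{equation}
is contact, and all fibers are Legendrian with twisting $-n$. Let $f$ be the fiber
class and let $c_j$ be the oriented components of $\d B\times\{0\}$. If $b_j$ is
the winding number of $g\,dz$ along $c_j$, the boundary tori have
\begin{equation}\label{eq:euler}
\gamma_j=n\,c_j-b_jf,\qquad\text{and}\qquad\sum_jb_j=\chi(B).
\end{equation}

Suppose that some convex tori, ruled by fibers, are joined by disjoint vertical
convex annuli. Suppose also that every dividing arc of these annuli runs from one
boundary component to the other. By flexibility, the annuli can be ruled by fibers
as well. A neighborhood of the union then has the form \eqref{eq:tangent}.

\subsection{Standard facts}
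Statements (a), (b) and (c) below are from \cite[\S\S3--5]{Ho1}. For (d), see
\cite[\S4]{Gi2} and \cite[\S4.3]{Ho2}.

\smallskip
(a) \emph{Bypasses.} Let $f,f'$ be a basis of $H_1(T)$. Let $A$ be a convex annulus
whose boundary components are Legendrian with negative twisting, one of them being
a ruling curve of class $f$ on $T$. Suppose that $A$ has a boundary-parallel
dividing arc at $T$. If $|\gamma(T)\cdot f|=1$, the core of $A$ can be realized
with twisting $0$. Otherwise, the arc gives a bypass, and attaching it produces a
parallel torus $T'$. Either $k\geq2$, and $k$ drops by one while the slope stays
the same, or $k=1$, and the slope is replaced by one of its two Farey parents with
respect to the basis. In both cases
\[
|\gamma(T')\cdot f|<|\gamma(T)\cdot f|,\qquad
|\gamma(T')\cdot f'|\leq|\gamma(T)\cdot f'| .
\]

(b) \emph{Thickened tori.} Suppose that $T^2\times I$ has convex boundary with two
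different slopes. Then every slope on the closed arc between them, taken in the
direction in which the contact planes turn, is realized by a boundary-parallel
convex torus with two dividing curves. If the boundary slopes are Farey neighbors,
two such tori with these slopes, in the same order, cobound a basic slice. A basic
slice contains no slopes outside its arc. Near a boundary torus of $M_v$, write
$\gamma=yf_v-xf_w$. The direction of turning is then such that $y/x$ increases as
we move into $M_v$, as one sees in the standard $S^3\subset\CC^2$.

(c) \emph{Solid tori.} Let $V$ be a solid torus with meridian $\mu$, longitude $f$
and $\gamma(\d V)=n\mu-mf$, where $n\geq1$. Then $m\neq0$, and for every integer
$t\leq-n/m$ the core has a Legendrian representative with twisting $t$ relative to
$f$. If $m=1$, the tight structure is unique up to isotopy rel boundary. If $n=1$
and $m\geq1$, there are exactly $m$ tight structures, distinguished by their
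relative Euler numbers.

(d) \emph{Vertical dividing curves.} Let $P$ be a compact planar surface with
nonempty boundary. Consider a tight structure on $P\times S^1$ that has the form
\eqref{eq:collar} near the boundary, with the fibers in the $s$-direction. Then it
is isotopic rel boundary to an $S^1$-invariant structure.

\section{The contact structures: the negative twisting case}\label{s:negative}

Let $\Gamma$ be a negative-definite tree, possibly with arrows, such that
$\delta_v\geq1$ for all $v$. We call a contact structure on $M=M(\Gamma)$
\emph{admissible} if it is tight and each boundary torus has the form
\eqref{eq:collar}, with meridional dividing curves and with the fibers as rulings.
Negative twisting is defined as in the introduction, using isotopies inside $M$.
Until Section~\ref{ss:floer}, $\xi$ is admissible and has negative twisting.

\subsection{Reduced systems of tori}

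\begin{definition}
A \emph{system} is a collection of disjoint convex tori $T_e$, one for each edge
and each arrow, which is isotopic to the standard collection. The torus of an arrow
is boundary-parallel and is required to have meridional dividing curves. For each
edge or arrow $e$ at a vertex $v$, put $x_{v,e}=|\gamma(T_e)\cdot f_v|$. A system is
\emph{reduced} if the vector $(x_{v,e})$ is minimal, among all systems, for the
componentwise partial order.
\end{definition}

Negative twisting implies that all $x_{v,e}$ are positive. For every system, there
is a reduced system whose vector is componentwise no larger. Fix a reduced system,
and let $M_v$ denote the pieces it bounds.

\begin{lemma}\label{piece}
For each vertex $v$, the numbers $x_{v,e}$ have a common value $n_v$. Write
$\gamma=y_{vw}f_v-n_vf_w$ for the torus facing $w$, and put
\begin{equation}\label{eq:defect}
d_v=-e_vn_v-\sum_{w\sim v}y_{vw}+\delta_v-2 .
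\end{equation}
\begin{enumerate}
\item On a vertical convex annulus joining ruling fibers of two boundary tori of
$M_v$, every dividing arc runs from one end to the other.
\item After an isotopy, $\xi$ has the form \eqref{eq:tangent} on $M_v$ outside a
fibered solid torus $V_v$, and $\gamma(\d V_v)=n_v\mu-(d_v+1)f_v$.
\item We have $d_v\geq0$. Moreover, $d_v=0$ if $n_v\geq2$, or if $y_{vw}<0$ for
some $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\subset M_v$ be a vertical convex annulus from a ruling fiber on $T_e$ to a
ruling fiber on another boundary torus, or to a Legendrian fiber in the interior.
Suppose that $A$ has a boundary-parallel arc at $T_e$, and apply (a). If
$x_{v,e}=1$, we get a fiber with twisting $0$, which is excluded. Otherwise we get
a torus for which $x_{v,e}$ is smaller and the number on the other side is no
larger. If $e$ is an arrow, then $k=x_{v,e}\geq2$, so the new torus still has
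meridional dividing curves. This contradicts reducedness.

Hence there is no such arc. This proves (1) and shows that the $x_{v,e}$ agree. It
also shows that Legendrian fibers in $M_v$ have twisting at most $-n_v$.

Join one boundary torus to the others by $\delta_v-1$ disjoint vertical annuli. A
neighborhood of the union has the form \eqref{eq:tangent}, and its complement is a
solid torus $V_v$. By \eqref{eq:relation}, there is a section of $M_v$ whose
boundary curves are $-f_w$ for all $w$ but one, and $-f_w-e_vf_v$ for the remaining
one. Write $\gamma(\d V_v)=n_v\mu-mf_v$. Formula \eqref{eq:euler} for the
complement of $V_v$ reads
\[
-e_vn_v-\sum_{w\sim v}y_{vw}-m=1-\delta_v ,
\]
so $m=d_v+1$. This proves (2).

By (c), $m\neq0$, and $m<0$ would give a fiber with twisting $0$. So $d_v\geq0$. If
$n_v\geq2$ and $m\geq2$, then $-(n_v-1)\leq-n_v/m$. In that case (c) gives a fiber
with twisting $-(n_v-1)$, which we have excluded.

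Finally, suppose that $n_v=1$, $d_v\geq1$, and $y_{vw}<0$ for an edge $e=vw$. Join
the boundary tori other than $T_e$ by vertical annuli, and let $T'$ be the inner
boundary of a neighborhood of their union. If $\delta_v=1$, let $T'$ instead bound
a standard neighborhood of a fiber with twisting $-1$. Then $T'$ is parallel to
$T_e$, and \eqref{eq:euler} gives $\gamma(T')=(y_{vw}+d_v)f_v-f_w$. No convex torus
between $T_e$ and $T'$ has slope $f_v$. So by (b), one of them has
$\gamma=(y_{vw}+1)f_v-f_w$. Replacing $T_e$ by this torus keeps $x_{v,e}=1$ and
lowers $x_{w,e}=|y_{vw}|$ by one, a contradiction.
\end{proof}

For an arrow, $y_{vw}=0$. For an edge, $y_{vw}=\pm n_w$ and $y_{wv}=\pm n_v$ with
the same sign, and we call the edge positive or negative accordingly.

\begin{prop}\label{numbers}
All edges are positive. If $\Gamma$ has no arrows, then $n_v=A_v$ and
$d_v=\pi^*K_{min}\cdot E_v$ for every $v$.
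\end{prop}

\begin{proof}
Delete the negative edges, and let $\Gamma'$ be a component of what remains. Let
$K'$ be the canonical class of $X(\Gamma')$, and put
$N=\sum_{v\in\Gamma'}(n_v-1)E_v$. For $v\in\Gamma'$, equation \eqref{eq:defect}
becomes
\[
(K'-N)\cdot E_v=d_v-c_v,\qquad
c_v=\#\{\text{arrows at }v\}+\sum_{vw\text{ negative}}(n_w+1).
\]
By Lemma~\ref{piece}(3), $(n_v-1)d_v=0$. Hence
$N\cdot(K'-N)=-\sum(n_v-1)c_v\leq0$, so we are in the equality case of
Lemma~\ref{zariski}. It follows that $d_v-c_v\geq-1$ for all $v\in\Gamma'$. At an
endpoint of a negative edge, however, $d_v=0$ and $c_v\geq2$. So no vertex meets a
negative edge, and $\Gamma'=\Gamma$.

If there are no arrows, then $(K-N)\cdot E_v=d_v\geq0$ for all $v$, and
Lemma~\ref{zariski} gives $N=K_\pi$.
\end{proof}

\begin{example}
The graph of $x^2+y^3+z^7=0$ has a central vertex of weight $-1$ and three leaves
of weights $-2,-3,-7$. The minimal resolution contains a single cuspidal curve $C$,
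with $K_{min}\cdot C=1$. Listing the central vertex first, we get $n=(5,3,2,1)$ and
$d=(0,0,0,1)$. The only choice left is between the two tight structures on the
solid torus of the last leaf.
\end{example}

\subsection{The upper bound}

\begin{prop}\label{upper}
Suppose that $\Gamma$ has no arrows. Up to isotopy, $Y$ carries at most
$\prod_i(\kappa_i+1)$ tight contact structures with negative twisting. In each of
them, the maximal twisting of $F_v$ is $-A_v$.
\end{prop}

\begin{proof}
Let $\xi$ and $\xi'$ be two such structures. By Proposition~\ref{numbers}, their
reduced systems have the same classes $\gamma(T_e)$. After isotopies, both systems
are the standard one, and $\xi=\xi'$, with coorientations, on standard collars of
the tori $T_e$. We choose the collars so that their ends are ruled by the fibers of
the adjacent pieces.

Root the tree at a leaf. In every other piece $M_v$, fix disjoint vertical annuli
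from the torus nearest the root to the remaining boundary tori, with boundaries on
ruling fibers. We make $\xi'$ agree with $\xi$ near these annuli, moving away from
the root.

Let $A\subset M_v$ be one of them, ending on the collar of $T_e$. Make it convex
for both structures. By Lemma~\ref{piece}(1), each dividing set consists of $2n_v$
arcs that cross $A$. Since the coorientations agree along $\d A$, the two dividing
sets differ by $j/n_v$ of a full twist, for some $j\in\ZZ$. Rotate the collar of
$T_e$ along $f_v$ by $j/n_v$ of a turn, and damp this isotopy out just outside the
collar. The final map preserves the form \eqref{eq:collar} on the collar, because
$|\gamma(T_e)\cdot f_v|=n_v$. For the appropriate direction of rotation, it removes
the difference between the dividing sets on $A$. It also changes $\xi'$ in the
piece beyond $T_e$, but that piece has not been treated yet, and
Lemma~\ref{piece}(1) still holds there. By flexibility, a further isotopy near $A$
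makes $\xi'=\xi$ along $A$.

In the end, $\xi'=\xi$ outside the solid tori $V_v$. By (c) and
Lemma~\ref{piece}(3), $V_v$ carries $d_v+1$ tight structures. So there are at most
$\prod_v(d_v+1)$ isotopy classes. By Proposition~\ref{numbers}, $d_v=\kappa_i$ if
$E_v$ is the strict transform of $C_i$, and $d_v=0$ for all other $v$.

The ruling fibers have twisting $-A_v$. Conversely, let $L$ be a Legendrian
representative of $F_v$ with twisting $-n$. Choose a system for which $L$ is a
fiber of $M_v$, and join $L$ to a boundary torus $T_e$ by a vertical annulus. As
long as $x_{v,e}>n$, the annulus has a boundary-parallel arc at $T_e$, and (a)
lowers $x_{v,e}$. We reach a system with $x_{v,e}\leq n$, and then a reduced one
with the same property. Hence $A_v\leq n$.
\end{proof}

\subsection{The contact invariants}\label{ss:floer}
We use the composition law and the blowup formula of
\cite[Theorems 3.4 and 3.7]{OSfour}, and two further results.

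Suppose that $\xi$ is induced by a Stein structure on $X_{min}$. Then
$F^+_{X_{min},\s}(c^+(\xi))$ is nonzero exactly when $\s$ is the $Spin^c$ structure
of that Stein structure \cite[Theorem 4]{Pl}.

Suppose that $W$ is the cobordism of a Legendrian surgery on a link, from
$(Y,\xi)$ to $(Y',\xi')$, with canonical $Spin^c$ structure $\mathfrak k$. Then
$F^+_{W,\mathfrak k}(c^+(\xi'))=c^+(\xi)$, and the maps for all other $Spin^c$
structures send $c^+(\xi')$ to zero \cite[Lemma 2.11]{Gh}.

The next lemma is a version of the slice-Bennequin inequality.

\begin{lemma}\label{floer}
If $T^+(c^+(\xi))\neq0$, then $\xi$ is tight and has negative twisting.
\end{lemma}

\begin{proof}
The structure is tight because $c^+(\xi)\neq0$. Choose $\s$ with
$F^+_{X,\s}(c^+(\xi))\neq0$. Suppose that some $F_v$ has a Legendrian
representative with twisting $\geq0$. After stabilizing, its twisting is $0$, so
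its Legendrian push-off is a parallel fiber. Let $W$ be the cobordism of Legendrian
surgery on these two fibers, and put $Z=X\cup W$. The fibers bound disjoint normal
disks in $X$. With the cores of the handles, these form disjoint spheres
$S,S'\subset Z$ of square $-1$. The class $[S]-[S']$ comes from $H_2(W)$.

Since $H^1(Y)=0$, the structures $\s$ and $\mathfrak k$ glue to a unique $Spin^c$
structure $\mathfrak u$ on $Z$, and
\[
F^+_{Z,\mathfrak u}(c^+(\xi'))=F^+_{X,\s}(c^+(\xi))\neq0 .
\]
Let $\mathfrak u'$ agree with $\mathfrak u$ away from $S$ and have the opposite
Chern number on $S$. By the blowup formula,
$F^+_{Z,\mathfrak u'}=F^+_{Z,\mathfrak u}$. That Chern number is odd, so
$c_1(\mathfrak u')$ and $c_1(\mathfrak u)$ take different values on $[S]-[S']$.
Hence $\mathfrak u'|_W\neq\mathfrak k$, and $F^+_{Z,\mathfrak u'}(c^+(\xi'))=0$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
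The implication (1)$\Rightarrow$(2) follows from \cite[Theorem 4]{Pl} and the
blowup formula, and (2)$\Rightarrow$(3) is Lemma~\ref{floer}. So the
$\prod_i(\kappa_i+1)$ pairwise non-isotopic structures $\xi_\rho$ of
Lemma~\ref{stein} satisfy (3). By Proposition~\ref{upper}, every structure
satisfying (3) is isotopic to one of them. This gives (3)$\Rightarrow$(1) and the
count. The remaining statements are in Lemma~\ref{stein} and
Proposition~\ref{upper}.
\end{proof}

\section{The contact structures in presence of zero twisting}\label{s:zero}

We now consider all admissible contact structures $\xi=\ker\alpha$ on
$M=M(\Gamma)$, and compare them with the vector field $R$ of
Section~\ref{ss:pieces}. Note that $R$ is tangent to $\xi$ along $\d M$.

\subsection{A linking number}
Choose a generic vector field $\nu$ with $\alpha(\nu)>0$. Let $L_+$ and $L_-$ be the
sets where $\nu$ is a positive, respectively negative, multiple of $R$. They are
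disjoint links in the interior of $M$, and they avoid all points where $R\in\xi$.
The link $L_-$ also avoids all points where $\alpha(R)>0$.

Together, these links form the zero set of the projection of $R$ to $\xi$ along
$\nu$. Give $L_-$ its orientation as a zero set, and $L_+$ the opposite one. To see
what this means, let $S$ be a surface positively transverse to $R$. Take a metric
with $R\perp S$, and take $\nu\perp\xi$. Then $S$ meets $L_\pm$ in the positive and
negative singular points of its characteristic foliation, and
\begin{equation}\label{eq:eh}
L_\pm\cdot S=h_\pm(S)-e_\pm(S),
\end{equation}
where $h_\pm$ and $e_\pm$ count hyperbolic and elliptic points. Conjugating $\xi$
exchanges $L_+$ and $L_-$. Define
\[
H(M,\xi)=\lk(L_+,L_-).
\]
Under a homotopy of $\xi$, $\nu$ and $R$ that keeps $R\in\xi$ along $\d M$, the two
links trace disjoint surfaces in $M\times[0,1]$. So $H$ does not change.

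When $M=Y$, this linking number compares the homotopy classes of $\nu$ and $R$. By
a formula of Lescop \cite{Le}, their $\theta$-invariants differ by
$4\lk(L_+,L_-)$, up to a universal sign $\epsilon$ that depends on conventions.
Hence
\begin{equation}\label{eq:theta}
\theta(\xi)-\theta(\xi_0)=4\epsilon\,H(Y,\xi).
\end{equation}

\begin{lemma}\label{local}
We have $\epsilon=1$. Let $V$ be a tight solid torus whose boundary is ruled by
fibers and has $\gamma=n\mu-(d+1)f$, where $d\geq0$ and either $d=0$ or $n=1$. Take
$R=f$ on $V$. Then $L_\pm$ is homologous in $V$ to $p^\pm f$, with $p^\pm\geq0$.
The linking number $\lambda$ of $L_+$ and $L_-$ in $V$, computed with $f$ as the
Seifert longitude, is zero.
\end{lemma}

\begin{proof}
If $d=0$, then by (c) we may assume that $\xi$ has the form \eqref{eq:tangent} on
all of $V$, and both links are empty.

Let $n=1$. Near $\d V$ we have the model \eqref{eq:tangent}, in which $g$ has
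winding number $d$. So the characteristic foliation of a meridian disk has total
index $-d$, and $p^++p^-=d$ by \eqref{eq:eh}. The difference $p^--p^+$ is the Euler
number of $\xi$ on this disk, relative to $R$.

Stabilize the standard Legendrian unknot $d$ times, obtaining rotation number
$\rho$, and do Legendrian surgery. The result is the boundary of the one-vertex
graph of weight $-d-2$. The standard Legendrian meridian is a fiber with twisting
$-1$. Its complement is a solid torus with the same boundary as $V$. This solid
torus consists of the surgery torus and the $d$ basic slices of the stabilizations,
so its relative Euler number is $\pm\rho$. By (c), every tight structure on $V$
arises in this way. Thus $|p^+-p^-|=|\rho|\leq d$, and $p^\pm\geq0$.

On this lens space the two links lie in $V$, so $H=p^+p^-/(d+2)+\lambda$. On the
other hand, the disk bundle gives
\[
\theta(\xi)-\theta(\xi_0)=\frac{d^2-\rho^2}{d+2}=\frac{4p^+p^-}{d+2}.
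\]
Compare with \eqref{eq:theta}. For $d=2$ and $\rho=0$, the sign $\epsilon=-1$ would
give $\lambda=-1/2$, which is not an integer. So $\epsilon=1$, and then $\lambda=0$
in all cases.
\end{proof}

\begin{lemma}\label{base}
\begin{enumerate}
\item The number $H$ does not change if a boundary torus of $M$ is replaced by a
parallel convex torus in $M$ with meridional dividing curves.
\item If $\xi$ has negative twisting, then $H(M,\xi)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (d), we may assume that $\xi$ is invariant under rotation along the meridian
in the layer between the two tori. The field $R$ is invariant too, and we choose
$\nu$ invariant. In this layer, $L_\pm$ then consist of meridians. They bound disks
in $Y$ that are disjoint from each other and from the rest of $L_+\cup L_-$. So
they do not contribute to $H$.

(2) Take a reduced system. By (1), we may assume that the tori of the arrows form
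the boundary of $M$. All edges are positive by Proposition~\ref{numbers}. This
means that $\gamma(T_e)\cdot f_v$ and $\gamma(T_e)\cdot f_w$ have the same sign, so
the path from $f_v$ to $f_w$ followed by $R$ is transverse to the dividing curves.
Using standard collars and Lemma~\ref{piece}(2), we isotope $\xi$ so that $R\in\xi$
outside the solid tori $V_v$. Lemma~\ref{local} applies to each $V_v$, and gives
\[
H(M,\xi)=\sum_{u,v}p_u^+\,p_v^-\,\lk(F_u,F_v)\ \geq\ 0. \qedhere
\]
\end{proof}

\subsection{Cutting along a fiber with zero twisting}
We need Eliashberg's form of the Bennequin inequality \cite{El}. Let $S$ be an
oriented surface without closed components in a tight contact manifold, and suppose
that $\d S$ is positively transverse to $\xi$. Then
\begin{equation}\label{eq:benn}
-\chi(S)-\slk(\d S)=2\bigl(h_-(S)-e_-(S)\bigr)\ \geq\ 0 .
\end{equation}

\begin{lemma}\label{bennequin}
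Let $T$ be a fiber of $M_u$, disjoint from $L_\pm$, such that $R=f_u$ near $T$ and
$\alpha(R)>0$ along $T$. Then $\lk(L_-,T)\geq0$. If $M=Y$, the knot $T$ is
null-homologous, and $\lk(L_-,T)=0$, then $T$ is a fibered transverse knot with
$\slk(T)=2g(T)-1$.
\end{lemma}

\begin{proof}
Let $S$ be a page of the fibration of $M\setminus T$ described in
Section~\ref{ss:pieces}, cut off at a thin tube around $T$. It is positively
transverse to $R$. Its boundary curves on the tube run along $T$ in the positive
direction, so they are positively transverse to $\xi$ if the tube is thin enough.

The other boundary curves of $S$ are meridians on $\d M$, coherently oriented on
each torus. In the coordinates \eqref{eq:collar} they are curves
$t=\text{const}$. By sliding $S$ along the fibers near $\d M$, we move them into a
strip where they are positively transverse to $\xi$. The surface remains transverse
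to $R$.

Along all of $\d S$ we have $\alpha(R)\geq0$. So $L_-$ never crosses $\d S$ as
$\nu$ varies, and \eqref{eq:eh} computes $L_-\cdot S$. Therefore
\[
2r\lk(L_-,T)=2\,L_-\cdot S=-\chi(S)-\slk(\d S)\geq0
\]
by \eqref{eq:benn}. For the last statement, take $r=1$.
\end{proof}

\begin{prop}\label{positive}
Every admissible contact structure satisfies $H(M,\xi)\geq0$. Suppose that
$H(M,\xi)=0$ and that $\xi$ does not have negative twisting. Then, after an isotopy
and possibly a conjugation of $\xi$, there is a fiber $T$ as in
Lemma~\ref{bennequin} with $\lk(L_-,T)=0$.
\end{prop}

\begin{proof}
We use induction on the number of vertices. By Lemma~\ref{base}(2), we may assume
that some $F_u$ has a Legendrian representative with twisting $0$. Isotope $\xi$ so
that it is a fiber of $M_u$. Its Legendrian push-offs are parallel fibers with
twisting $0$. Through these we pass disjoint tori, one parallel to each boundary
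component of $M_u$, and make them convex. Their dividing curves have slope $f_u$.
Let $N_u\subset M_u$ be the piece that they bound. The rest of $M$ splits into
branches $M_1,\dots,M_{\delta_u}$, which are of two kinds.

\smallskip
\emph{Edges.} The branch beyond an edge $uw$ is $M(\Gamma_j)$. Here $\Gamma_j$ is
the component of $\Gamma\setminus u$ containing $w$, with an extra arrow at $w$
whose meridian is $f_u$. We rule the new boundary torus by $f_w$, so that
$\xi|_{M_j}$ is admissible. The collar in which $R$ turns from $f_w$ to $f_u$ is
placed inside $N_u$. By induction, $H(M_j,\xi)\geq0$.

\smallskip
\emph{Arrows.} The branch of an arrow at $u$, with meridian $\mu$, is a thickened
torus with boundary slopes $\mu$ and $f_u$. By (b), it contains a basic slice with
these slopes. We add the layer on the inner side of the slice to $N_u$. We discard
the layer on the outer side, which is allowed by Lemma~\ref{base}(1), keeping only
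a standard collar.

The slice $M_j$ is the manifold of the graph with one vertex of weight $-1$ and two
arrows. Its meridians are $\mu$ and $f_u$, and its fiber is $f_u+\mu$. By (b), the
slopes in $M_j$ have the form $yf_u-x\mu$ with $x,y\geq0$, so none of them is the
fiber slope. Thus $\xi|_{M_j}$ has negative twisting, and $H(M_j,\xi)\geq0$ by
Lemma~\ref{base}(2). To match this description, we homotope $R$ so that it equals
$f_u+\mu$ on $M_j$. On the outer side, it returns to $f_u$ in the standard collar,
while staying tangent to $\xi$. On the inner side, it returns to $f_u$ in a collar
inside $N_u$.

\smallskip
By (d), we may assume that $\xi$ is invariant under rotation along $f_u$ on $N_u$.
So is $R$, and we choose $\nu$ invariant. Then $L_\pm\cap N_u$ consist of fibers.
Let $F\subset N_u$ be another fiber, and let $Y_u$ be obtained from $Y$ by surgery
on $F$ with the fiber framing.

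The manifold $Y_u$ is the connected sum of the manifolds obtained from the branches
by filling all their meridians. In $Y_u$, the fibers of $N_u$ bound disjoint disks
that miss the branches. Hence the linking number of $L_+$ and $L_-$ in $Y_u$ is
$\sum_jH(M_j,\xi)$. The surgery formula for linking numbers now gives
\begin{equation}\label{eq:cut}
H(M,\xi)=\sum_jH(M_j,\xi)+\frac{\lk(L_+,F)\,\lk(L_-,F)}{\lk(F_u,F_u)} .
\end{equation}

The function $\alpha(f_u)$ changes sign along each boundary torus of $N_u$, and
along parallel tori in a standard collar. So the part of $N_u$ where $R=f_u$
contains fibers $T_+$ and $T_-$, disjoint from $L_\pm$, along which $\alpha(R)$ is
positive and negative respectively. All fibers of $N_u$ disjoint from $L_\pm$ have
the same linking numbers with $L_\pm$. These numbers are not affected by the
homotopy of $R$, which is supported away from $T_\pm$. Lemma~\ref{bennequin},
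applied to $(\xi,T_+)$ and to $(\bar\xi,T_-)$, gives
\[
\lk(L_-,F)\geq0\qquad\text{and}\qquad\lk(L_+,F)\geq0 .
\]
So every term in \eqref{eq:cut} is nonnegative. If $H(M,\xi)=0$, one of these two
linking numbers vanishes, which proves the second statement.
\end{proof}

For the equality case we use a theorem of Hedden \cite{He}. Suppose that
$\hat c(\xi)\neq0$ and that a fibered knot of genus $g$ has a transverse
representative in $\xi$ with self-linking number $2g-1$. Then $\hat c(\xi)$ equals
the invariant of the contact structure supported by the open book of that knot.

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality follows from \eqref{eq:theta}, Lemma~\ref{local} and
Proposition~\ref{positive}. Assume now that $\theta(\xi)=\theta(\xi_0)$ and
$\hat c(\xi)\neq0$. Both conditions are preserved by conjugation \cite{Gh}, and so
is negative twisting.

Suppose first that $\xi$ does not have negative twisting. After a possible
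conjugation, take the fiber $T\subset M_u$ given by Proposition~\ref{positive}, and
put $r=|H_1(Y)|$. Blow up the point of $E_u$ under $T$. Then blow up, $r-1$ more
times, the intersection of $E_u$ with the newest exceptional curve. Call the
resulting graph $\ti\Gamma$. The fiber $\ti T$ over its last vertex is the cable of
$T$ in the class $rf_u+\mu$, where $\mu$ is the meridian of $T$. In particular,
$\ti T$ is null-homologous.

The vector field $\ti R$ of $\ti\Gamma$ differs from $R$ only in a tube around $T$,
where it equals $f_u+a\mu$ for a function $0\leq a\leq1$. If the tube is thin, then
$\alpha(\ti R)>0$ on it, and $L_-$ is unchanged. We get
$\lk(L_-,\ti T)=r\lk(L_-,T)=0$. By Lemma~\ref{bennequin} for $\ti\Gamma$, the
fibered knot $\ti T$ has $\slk=2g-1$. By Hedden's theorem, $c^+(\xi)=c^+(\xi')$,
where $\xi'$ is supported by the open book of $\ti T$.

There is a singularity with resolution graph $\ti\Gamma$ on which $\ti T$ is the
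link of a holomorphic function \cite{NP}. The Milnor open book of this function
supports the canonical contact structure \cite{CNP}. That structure is Stein filled
by the minimal resolution \cite{BdO}. Hence $T^+(c^+(\xi))=T^+(c^+(\xi'))\neq0$,
and Lemma~\ref{floer} shows that $\xi$ has negative twisting after all.

So $\xi$ has negative twisting, and by the proof of Theorem~\ref{class} it is
isotopic to some $\xi_\rho$. We finish as in \cite{BO}. Let $(b_{ij})$ be minus the
inverse of the matrix $(C_i\cdot C_j)$. Its entries are positive, and
\[
0=\theta(\xi_\rho)-\theta(\xi_0)=\sum_{i,j}b_{ij}\,(\kappa_i\kappa_j-\rho_i\rho_j).
\]
Since $|\rho_i|\leq\kappa_i$, this forces $\rho=\pm\kappa$. By \cite{BdO}, $\xi_0$
and $\bar\xi_0$ are induced by Stein structures on $X_{min}$ with $c_1=-K_{min}$
and $c_1=K_{min}$. By Theorem~\ref{class} and \cite{LM}, they are isotopic to
$\xi_{-\kappa}$ and $\xi_\kappa$.
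\end{proof}

\begin{remark}
Theorems~\ref{main} and~\ref{class} hold for all graphs, but the classification of
fillable structures in Corollary~\ref{AR} uses the injectivity of $T^+$. For other
graphs, we do not determine whether further fillable structures exist. By the
results above, any such structure has a fiber with twisting $0$, has contact
invariant in the kernel of $T^+$, and satisfies $\theta(\xi)>\theta(\xi_0)$.
\end{remark}

\end{document}
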